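\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\title{Deformed homogeneous spaces from matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Dl}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\Th}{\Theta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NT}{\mathcal{T}}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\clspan}{\overline{\operatorname{span}}}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}

\theoremstyle{remark}
\newtheorem{exmp}{Example}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of V\'arilly's theorem that a toral
deformation of $G/K$ is an embedded homogeneous space for the
corresponding deformation of the compact Lie group~$G$. The embedding
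is the map $b \mapsto b \ox 1$, and the quantum group structure is
obtained along the way.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The noncommutative spheres of Connes and Landi~\cite{ConnesLandi}
arise from ordinary spheres by deforming the product of functions
along a torus action. The rotation group does not survive this
process, but Rieffel's deformation of that group~\cite{RieffelToral}
takes its place. V\'arilly~\cite{Varilly} proved this for every
homogeneous space $G/K$ of a compact Lie group, deformed along a torus
contained in~$K$.

On representative functions, the matter comes down to a cancellation
of phase factors. The work lies in the passage to $C^*$-algebras: the
coproduct must be bounded for the deformed norm, and the inclusion of
functions on $G/K$ among functions on~$G$ must extend to an injective
map between two separately defined completions. We shall write both
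maps as restrictions of evident $*$-homomorphisms between larger
$C^*$-algebras, so that nothing has to be extended. Apart from the
definition of the deformed algebras, the proof uses only elementary
Fourier analysis, the Peter--Weyl theorem and the basic properties of
the minimal tensor product. It assumes neither the functoriality of
Rieffel's construction nor that the deformed group is a quantum group.

Section~\ref{sec:setting} fixes the problem and reviews earlier
treatments. The proof occupies the next three sections, which deal in
turn with the algebras, the coproduct and the embedding.
Section~\ref{sec:stabilizer} is a complement, identifying the embedded
algebra with the invariants of a quantum subgroup.

\section{Toral deformations and their symmetries}
\label{sec:setting}

Let $G$ be a compact Lie group, $K$ a closed subgroup, and
$H \subseteq K$ a torus, parametrized by a homomorphism
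$s \mapsto \la^s$ of $\R^l$ onto $H$ with kernel~$\Z^l$. (A
disconnected closed abelian subgroup would enter only through its
identity component.) Let $Q$ be any real skewsymmetric $l \times l$
matrix, and put $J := Q \oplus (-Q)$. We are concerned with the
deformations
$$
A := C(G)_J, \qquad B := C(G/K)_Q,
$$
in the sense of~\cite{RieffelMemoir}, for the respective actions
\begin{equation}
(\alpha_{(s,t)} f)(x) := f(\la^{-s} x \la^t), \qquad
(\beta_s f)(xK) := f(\la^{-s} xK)
\label{eq:actions}
\end{equation}
of $\R^{2l}$ and $\R^l$. Tensor products of $C^*$-algebras are always
minimal; thus $*$-homomorphisms may be tensored, and injective ones
remain injective.

A unital $C^*$-algebra $A$ with a coassociative unital
$*$-homomorphism $\Dl\colon A \to A \ox A$ is a \textit{compact
quantum group} if each of $\Dl(A)(1 \ox A)$ and $(A \ox 1)\Dl(A)$ has
dense span in $A \ox A$ \cite{Woronowicz}. An \textit{embedded
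homogeneous space} for it is a unital $C^*$-algebra $B$ with unital
$*$-homomorphisms $\iota\colon B \to A$ and
$\rho\colon B \to A \ox B$, such that $\iota$ is injective and
\begin{equation}
(\id \ox \iota)\rho = \Dl\iota, \qquad
(\Dl \ox \id)\rho = (\id \ox \rho)\rho.
\label{eq:embedded}
\end{equation}
In our case these maps are required to extend the classical ones,
given by $\Dl f(x,y) = f(xy)$, $\iota f(x) = f(xK)$ and
$\rho f(x,yK) = f(xyK)$.

The original proof \cite{Varilly} rests on the construction of the
quantum group in \cite{RieffelToral,Wang}. It compares the two
deformed products by means of oscillatory integrals, and then invokes
the theorems of~\cite{RieffelMemoir} that equivariant homomorphisms
extend to the deformed algebras and that injectivity is preserved.
Kasprzak \cite{KasprzakCoact,KasprzakHomog} treats the much wider
setting of locally compact groups, using crossed products and Landstad
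algebras; he also identifies the deformed space with a quantum
quotient. Neshveyev and Tuset~\cite{NeshveyevTuset} deform actions by
cocycles on locally compact quantum groups. At the level of polynomial
algebras, where norms play no part, one may use Drinfeld
twists~\cite{Sitarz} or generators and relations
\cite{ConnesDV,Wilson}.

The closest antecedent of our argument is the ``splitting
homomorphism'' of Connes and Dubois-Violette~\cite{ConnesDV}. It places
the polynomial or smooth algebra of a deformed sphere in the tensor
product of the classical algebra with a noncommutative torus, and that
of a deformed classical group in a product with two opposite tori. We
borrow this picture. The cancellation between opposite cocycles is
also well known, for instance from the theory of bi-Galois
objects~\cite{Schauenburg}. The economy here comes from two remarks:
the representation which defines Rieffel's norm is already the
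splitting homomorphism, and the coproduct makes sense on the whole of
the ambient tensor product.

\section{Deformed algebras inside tensor products}
\label{sec:tensor}

Write $e(\tau) := e^{2\pi i\tau}$. Let $X$ be a compact Hausdorff
space, $\alpha$ a strongly continuous action of $\R^n/\Z^n$ on $C(X)$,
and $\Th$ a real skewsymmetric $n \times n$ matrix. We recall the
definition of $C(X)_\Th$ from \cite[Chap.~4]{RieffelMemoir}; see
also~\cite{CabralFM}. Each $f \in C(X)$ which is smooth for~$\alpha$
acts on Schwartz functions $\xi\colon \R^n \to C(X)$ by
\begin{equation}
L(f)\xi(z)
:= \iint \alpha_{z + \Th s}(f)\, \xi(z + t)\, e(s \cdot t) \,dt\,ds
 = \int \alpha_{z - \Th s}(f)\, \hat\xi(s)\, e(s \cdot z) \,ds.
\label{eq:L}
\end{equation}
Here $\hat\xi(s) := \int \xi(t)\, e(-s \cdot t)\,dt$, and the last
integral in~\eqref{eq:L} converges absolutely. The deformed product,
involution and norm are those of the $L(f)$, regarded as operators on
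the Hilbert $C(X)$-module $C(X, L^2(\R^n))$. Thus $C(X)_\Th$ is the
norm closure of the set of all~$L(f)$.

Say that $f$ has \textit{weight} $p \in \Z^n$ if
$\alpha_s f = e(p \cdot s) f$ for all~$s$. Such an $f$ is smooth, and
$\alpha_{z - \Th s}(f) = e(p \cdot z)\, e(s \cdot \Th p)\, f$. Fourier
inversion therefore turns \eqref{eq:L} into
$$
L(f) = U^\Th_p \ox f, \quad\text{where}\quad
U^\Th_p \eta(z) := e(p \cdot z)\, \eta(z + \Th p)
\quad\text{for } \eta \in L^2(\R^n).
$$
The operators $U^\Th_p$ are unitary, $U^\Th_0 = 1$, and
\begin{equation}
U^\Th_p\, U^\Th_q = e(-p \cdot \Th q)\, U^\Th_{p+q}.
\label{eq:Weyl}
\end{equation}
Let $\NT_\Th$ be the $C^*$-algebra they generate. The algebra
$\NT_\Th \ox C(X) = C(X,\NT_\Th)$ acts pointwise on
$C(X,L^2(\R^n))$. This action is faithful, hence isometric.

Any smooth $f$ is the sum of its Fourier components
$f_p := \int_{[0,1]^n} e(-p \cdot s)\, \alpha_s f \,ds$, and
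integration by parts gives $\sum_p \|f_p\| < \infty$. We may therefore
integrate term by term in the last member of~\eqref{eq:L}, and find
the norm-convergent expansion
\begin{equation}
L(f) = \sum_{p \in \Z^n} U^\Th_p \ox f_p.
\label{eq:series}
\end{equation}
Now let $\mathcal{F}$ be any family of functions, each having a
weight, whose span is dense in~$C(X)$. Since $f \mapsto f_p$ is a
contraction, every $f_p$ is a uniform limit of linear combinations of
members of $\mathcal{F}$ of weight~$p$. Since
$\|U^\Th_p \ox g\| = \|g\|$ for $g \in C(X)$, it follows
from~\eqref{eq:series} that
\begin{equation}
C(X)_\Th = \clspan\{\, U^\Th_p \ox f :
 p \in \Z^n,\ f \in \mathcal{F} \text{ of weight } p \,\}
 \subseteq \NT_\Th \ox C(X).
\label{eq:span}
\end{equation}

(The reflection $z \mapsto -z$ conjugates $U^\Th_p$ into
$U^\Th_{-p}$. Replacing $\alpha_s$ by $\alpha_{-s}$ thus changes
neither the product nor the norm, so the sign chosen for $\beta$
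in~\eqref{eq:actions} is immaterial.)

\section{The coproduct from a triple product}
\label{sec:coproduct}

For $p \in \Z^l$, put $u_p := U^Q_{-p}$ and $v_p := U^{-Q}_p$. On
$L^2(\R^{2l}) = L^2(\R^l) \ox L^2(\R^l)$ we have
$U^J_{(-p,q)} = u_p \ox v_q$. After moving the factor $C(G)$ to the
middle, \eqref{eq:span} exhibits $A$ as a $C^*$-subalgebra of
$$
M := \NT_Q \ox C(G) \ox \NT_{-Q}.
$$

Let $\pi$ run over the irreducible unitary representations of~$G$, one
from each class. For each, choose an orthonormal basis in which $H$
acts diagonally:
$$
\pi(h) = \diag\bigl(\chi_{p_1}(h), \dots, \chi_{p_d}(h)\bigr),
\quad\text{where}\quad \chi_p(\la^s) := e(p \cdot s).
$$
We suppress the dependence on $\pi$ from the notation. The matrix
coefficient $\pi_{ij}$ has weight $(-p_i,p_j)$, and these coefficients
span a dense subspace of $C(G)$ by the Peter--Weyl theorem.
By~\eqref{eq:span}, $A$ is the closed span, over all $\pi,i,j$, of the
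elements
$$
a_{ij} := L(\pi_{ij}) = u_{p_i} \ox \pi_{ij} \ox v_{p_j}.
$$
Each matrix $[a_{ij}]$ is unitary, being the product of the three
unitary matrices $\diag(u_{p_i} \ox 1 \ox 1)$,
$[1 \ox \pi_{ij} \ox 1]$ and $\diag(1 \ox 1 \ox v_{p_j})$.

The two factors $\NT_{-Q}$ and $\NT_Q$ stand next to each other in the
middle of $M \ox M$. Their phases in~\eqref{eq:Weyl} cancel, so
$p \mapsto v_p \ox u_p$ is an ordinary unitary representation
of~$\Z^l$. Since $C^*(\Z^l) = C(H)$, it defines a unital
$*$-homomorphism
$$
w\colon C(H) \to \NT_{-Q} \ox \NT_Q, \qquad w(\chi_p) = v_p \ox u_p.
$$
The group law supplies another one,
$$
\mu\colon C(G) \to C(G) \ox C(H) \ox C(G), \qquad
\mu f(x,h,y) := f(xhy).
$$
Define $\Dl_J$ to be the composite
$$
M \xrightarrow{\ \id \ox \mu \ox \id\ }
\NT_Q \ox C(G) \ox C(H) \ox C(G) \ox \NT_{-Q}
\xrightarrow{\ \id \ox \id \ox w \ox \id \ox \id\ } M \ox M.
$$
The relation $\pi(xhy) = \pi(x)\pi(h)\pi(y)$ says that
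$\mu(\pi_{ij}) = \sum_k \pi_{ik} \ox \chi_{p_k} \ox \pi_{kj}$, whence
\begin{equation}
\Dl_J(a_{ij})
= \sum_k u_{p_i} \ox \pi_{ik} \ox v_{p_k}
         \ox u_{p_k} \ox \pi_{kj} \ox v_{p_j}
= \sum_k a_{ik} \ox a_{kj}.
\label{eq:coproduct}
\end{equation}
Thus $\Dl_J$ restricts to a coassociative unital $*$-homomorphism
$A \to A \ox A$. Formula~\eqref{eq:coproduct} is the classical
coproduct of matrix coefficients, and it determines this restriction
by continuity; so we have recovered the coproduct used in
\cite{RieffelToral,Varilly}.

The density conditions follow from unitarity in the standard
way~\cite{MaesVD}. Indeed, \eqref{eq:coproduct} gives
\begin{equation}
\sum_j \Dl_J(a_{ij})\,(1 \ox a_{kj}^*) = a_{ik} \ox 1, \qquad
\sum_i (a_{ik}^* \ox 1)\,\Dl_J(a_{ij}) = 1 \ox a_{kj}.
\label{eq:density}
\end{equation}
On multiplying the first identity on the right by $1 \ox A$, and the
second on the left by $A \ox 1$, we obtain in each case a set with
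dense span in $A \ox A$. Hence $(A,\Dl_J)$ is a compact quantum group.

\section{Homogeneous spaces as spans of columns}
\label{sec:columns}

Regard $C(G/K)$ as the algebra of right $K$-invariant functions
in~$C(G)$. Then $B \subseteq \NT_Q \ox C(G)$ by~\eqref{eq:span}, and
$$
\iota\colon B \to M, \qquad \iota(b) := b \ox 1,
$$
is an injective unital $*$-homomorphism. It remains to find its image.

Since $H \subseteq K$, the $K$-fixed vectors of $\pi$ are fixed
by~$H$, and their orthogonal complement is $H$-invariant. We may
therefore choose the basis of Section~\ref{sec:coproduct} so that its
first $m = m(\pi) \geq 0$ members span the $K$-fixed vectors. Then
\begin{equation}
p_1 = \dots = p_m = 0, \qquad
\int_K \pi(y)\,dy = \diag(1_m, 0_{d-m}).
\label{eq:fixed}
\end{equation}
Averaging over right translations by $K$ is a contraction of $C(G)$
onto $C(G/K)$. By~\eqref{eq:fixed}, it fixes $\pi_{ij}$ for $j \leq m$
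and annihilates it for $j > m$. Hence the $\pi_{ij}$ with $j \leq m$
span a dense subspace of $C(G/K)$. They have weight $-p_i$
for~$\beta$, so by~\eqref{eq:span}, $B$ is the closed span of the
elements $b_{ij} := u_{p_i} \ox \pi_{ij}$ with $j \leq m$. For these
indices $v_{p_j} = v_0 = 1$, which means that
$$
\iota(b_{ij}) = a_{ij}.
$$
Thus $\iota$ maps $B$ into~$A$, onto the closed span of the first $m$
columns of the matrices $[a_{ij}]$.

In~\eqref{eq:coproduct}, the second tensor factor stays in
column~$j$. Consequently $\Dl_J \iota(B) \subseteq A \ox \iota(B)$,
and $\rho := (\id \ox \iota)^{-1} \Dl_J\, \iota$ is a unital
$*$-homomorphism from $B$ to $A \ox B$, with
\begin{equation}
\rho(b_{ij}) = \sum_k a_{ik} \ox b_{kj}.
\label{eq:coaction}
\end{equation}
The first identity in~\eqref{eq:embedded} holds by construction, and
the second follows from \eqref{eq:coproduct} and~\eqref{eq:coaction}.

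These maps do extend the classical ones. Equation~\eqref{eq:coaction}
is the classical coaction on matrix coefficients. Moreover, a function
on $G/K$ of weight $p$ for $\beta$ has weight $(p,0)$ for~$\alpha$, so
\eqref{eq:series} shows that $\iota$ sends every smooth function on
$G/K$ to its pullback to~$G$.

\vspace{6pt}

This completes the proof of V\'arilly's theorem.

\begin{thm}
Let $G$ be a compact Lie group, $K$ a closed subgroup, $H \subseteq K$
an $l$-torus, $Q$ a real skewsymmetric $l \times l$ matrix, and
$J = Q \oplus (-Q)$. Then $C(G)_J$, with the undeformed coproduct, is
a compact quantum group. Pullback along $G \to G/K$ extends to an
injective $*$-homomorphism $C(G/K)_Q \to C(G)_J$ which, together with
the undeformed coaction, makes $C(G/K)_Q$ an embedded homogeneous
space for this quantum group.
\qed
\end{thm}

\begin{exmp}
Let $G = SO(2l+1)$ act on the unit sphere $\Sf^{2l}$ of
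$\R \times \C^l$, with coordinates $(x_0,z_1,\dots,z_l)$. Let
$K = SO(2l)$ be the stabilizer of $(1,0,\dots,0)$, let $\la^s$
multiply $z_j$ by $e(s_j)$, and take $Q = \tfrac12\theta$. If
$\epsilon_1,\dots,\epsilon_l$ is the standard basis of~$\Z^l$, then
$B$ is generated by the central selfadjoint element
$X_0 := 1 \ox x_0$ and the normal elements
$Z_j := u_{\epsilon_j} \ox z_j$. They satisfy the relations of the
Connes--Landi sphere:
$$
Z_j Z_k = e(-\theta_{jk})\, Z_k Z_j, \qquad
X_0^2 + \sum_j Z_j^* Z_j = 1.
$$
For the vector representation $m = 1$, and in a suitable basis $\iota$
carries $X_0$, $Z_j/\sqrt2$, $Z_j^*/\sqrt2$ to the entries of the
first column of $[a_{ij}]$. The equation of the sphere says that this
column has length one.
\end{exmp}

\begin{exmp}
If $G$ is connected and $K = H$ is a maximal torus, the $K$-fixed
vectors are exactly those of weight zero. The deformed flag manifold
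is then the closed span of all the $a_{ij}$ with $p_j = 0$.
\end{exmp}

\section{The quantum stabilizer}
\label{sec:stabilizer}

Homogeneity of a quantum space is sometimes expressed in other ways:
by asking that the coaction be ergodic and satisfy Podle\'s' density
condition or, more strongly, that the space be a quotient by a quantum
subgroup~\cite{Podles}. The last property is known in the present case
from~\cite{KasprzakHomog}. All of them can be read off from the
formulas above, using Podle\'s' method of averaging over the subgroup.

Section~\ref{sec:coproduct} applies equally to~$K$, so $C(K)_J$ is a
compact quantum group. Restriction of functions in the middle factor
gives a $*$-homomorphism
$R\colon M \to \NT_Q \ox C(K) \ox \NT_{-Q}$. It maps $A$ onto
$C(K)_J$, by~\eqref{eq:span} applied to the family of all
$\pi_{ij}|_K$. It respects the coproducts, because restriction
intertwines the maps $\mu$ for $G$ and for~$K$. Thus $C(K)_J$ defines
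a quantum subgroup, and we claim that
\begin{equation}
\iota(B) = \{\, a \in A : (\id \ox R)\Dl_J(a) = a \ox 1 \,\}.
\label{eq:quotient}
\end{equation}

For $j \leq m$ we have $\pi_{kj}|_K = \delta_{kj}$ and $p_j = 0$, so
that $R(a_{kj}) = \delta_{kj}1$. With~\eqref{eq:coproduct}, this shows
that the left side of~\eqref{eq:quotient} is contained in the right.
For the converse, let $\phi_K := \id \ox \int_K \ox \id$ denote
integration of the middle factor. By~\eqref{eq:fixed},
$\phi_K R(a_{kj})$ equals $1$ if $k = j \leq m$, and vanishes
otherwise. The unital positive map $\phi_K$ therefore takes scalar
values on $C(K)_J$, and is a state there. The bounded map
$E := (\id \ox \phi_K R)\Dl_J$ on~$A$ fixes $a_{ij}$ for $j \leq m$
and annihilates it for $j > m$, so its range lies in $\iota(B)$. Any
$a$ on the right side of~\eqref{eq:quotient} satisfies $a = E(a)$,
which proves the claim.

Taking $K = G$ in this construction gives a state $\phi_G$ on~$A$
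which vanishes on $a_{ij}$ whenever $\pi$ is nontrivial.
By~\eqref{eq:coaction}, $(\phi_G \ox \id)\rho$ maps $B$ into $\C 1$.
Hence $\rho(b) = 1 \ox b$ only for scalar~$b$; that is, $\rho$ is
ergodic. Lastly, for $j \leq m$ the second identity
in~\eqref{eq:density} reads
$\sum_i (a_{ik}^* \ox 1)\rho(b_{ij}) = 1 \ox b_{kj}$. Therefore
$(A \ox 1)\rho(B)$ has dense span in $A \ox B$, which is Podle\'s'
condition.

\end{document}
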